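\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bc}{\mathbf c}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Hog}[3]{\left\langle \genfrac{}{}{0pt}{}{#1}{#2}\right\rangle_q^{(#3)}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fl}{Fl}

\title[$q$-Narayana and $q$-Hoggatt Triangles]
{The $q$-Narayana and $q$-Hoggatt Triangles:\\
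Coefficientwise Total Positivity and a Semigroup Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every minor of the type $A$ and type $B$ $q$-Narayana
triangles is a polynomial in $q$ with nonnegative coefficients. This
confirms a conjecture of Zeng, previously known for minors of order at
most two. The same property holds for all $q$-Hoggatt triangles and for
all their entrywise products. These results follow from one criterion:
a $q$-Gamma-shift triangle with integer shifts is coefficientwise totally
positive whenever its entries satisfy a counting inequality for every
additive semigroup of integers. The proof realizes each minor as the
Hilbert series of a finite-dimensional graded module.
We also show that Landau's integrality criterion, which tests only
arithmetic progressions, does not force a ratio of $q$-factorials to have
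nonnegative coefficients. This disproves the positivity conjecture of
Warnaar and Zudilin.
\end{abstract}
\maketitle

\section{Introduction}
Put $[n]=1+q+\cdots+q^{n-1}$ and $[n]!=[1][2]\cdots[n]$, and let $\qb nk$
be the Gaussian coefficient. For $d\ge1$ the \emph{$q$-Hoggatt number}
\begin{equation}\label{eq:hoggatt}
 \Hog nkd=\prod_{j=0}^{d-1}\frac{[n+j]!\,[j]!}{[k+j]!\,[n-k+j]!},
 \qquad 0\le k\le n,
\end{equation}
counts the plane partitions in a $k\times(n-k)\times d$ box by volume.
The cases $d=1,2,3$ are the Gaussian triangle, the shifted type~$A$
$q$-Narayana triangle and the $q$-Baxter triangle. The type~$B$
$q$-Narayana triangle is $\qb nk^2$. All triangles are extended by zero
for $k>n$. A matrix is \emph{coefficientwise totally positive} if every
minor belongs to $\N[q]$, where $\N=\{0,1,2,\ldots\}$.

The Gaussian triangle has this property by the method of nonintersecting
paths \cite{GV,Brenti}. Wang and Yang~\cite{WY} proved that both Narayana
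triangles are totally positive at $q=1$. Zeng~\cite{Zeng1} extended their
theorem to a continuous family joining the two types, and then to a
$q$-analogue of that family for each fixed $q\in(0,1)$ \cite{Zeng2}.
Those proofs pass through the real zeros of Bessel and $q$-Bessel
functions and do not control the individual coefficients of a minor.
In \cite{Zeng2} coefficientwise positivity is proved for the minors of
order at most two of the two $q$-Narayana triangles, and is conjectured
for all orders. Log-concavity and log-convexity properties of the Hoggatt
triangles are studied by Liu and Mao~\cite{LiuMao} and by Chern and
Shi~\cite{ChernShi}. Our first theorem contains Zeng's conjecture.

\begin{theorem}\label{thm:hoggatt}
For all positive integers $d_1,\ldots,d_r$, the triangle
\[
 \left[\Hog nk{d_1}\Hog nk{d_2}\cdots\Hog nk{d_r}\right]_{n,k\ge0}
\]
is coefficientwise totally positive. In particular, so are the
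$q$-Narayana triangles of types $A$ and $B$, the $q$-Baxter triangle,
and every entrywise power of the Gaussian triangle.
\end{theorem}

Entrywise products of totally positive matrices need not be totally
positive, so the case $r=1$ does not formally imply the others.
The theorem is an instance of a criterion for the following family.
Given nonnegative integers $\bc=(c_1\le\cdots\le c_\ell)$, put
\begin{equation}\label{eq:gamma}
 W_n=\prod_{s=1}^{\ell}\prod_{x=1}^{n}(1-q^{x+c_s}),\qquad
 A_{\bc}(n,k)=\frac{W_n}{W_kW_{n-k}}\quad(0\le k\le n).
\end{equation}
As $q\to1$ this becomes the Gamma-shift triangle proposed in the last
section of \cite{Zeng1}, with $\alpha_s=c_s+1$. The choice
$\bc=(0,1,\ldots,d-1)$ gives \eqref{eq:hoggatt}.

By a \emph{semigroup} we mean a subset $\Sigma\subseteq\N$ that contains
$0$ and is closed under addition. We attach to it the counting functions
\begin{equation}\label{eq:S}
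 \sigma(x)=\#\{u\in\Sigma:1\le u\le x\},\qquad
 S(x)=\sum_{s=1}^{\ell}\bigl(\sigma(x+c_s)-\sigma(c_s)\bigr).
\end{equation}
Thus $S(x)$ is the number of factors $1-q^u$ of $W_x$ with $u\in\Sigma$.

\begin{definition}
The vector $\bc$ is \emph{admissible} if, for every semigroup $\Sigma$,
\begin{equation}\label{eq:admissible}
 S(x+y)\ge S(x)+S(y)\qquad(x,y\in\N).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
If $\bc$ is admissible, then $[A_{\bc}(n,k)]_{n,k\ge0}$ is coefficientwise
totally positive.
\end{theorem}

Condition \eqref{eq:admissible} concerns single entries. It says that each
entry is the Hilbert series of a finite-dimensional graded complete
intersection; see Billey and Swanson~\cite{BS} and
Remark~\ref{rem:CI}. Theorem~\ref{thm:main} carries this form of
positivity from the minors of order one to the minors of all orders.

Proving positivity by dividing a graded module by a system of parameters
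is a classical idea; see Stanley~\cite{Stanley} and, for rational
$q$-Catalan numbers, Haiman~\cite{Haiman}. We apply it to a complex
supplied by the Kempf--Lascoux--Weyman technique \cite{Weyman}. The
difficulty is to show that parameters of the required degrees exist.
This reduces to a codimension bound, one for each semigroup, for matrices
with prescribed zeros and prescribed ranks.

For $\Sigma=p\N$ one has $\sigma(x)=\lfloor x/p\rfloor$, and one may ask
whether inequalities between floor functions already imply positivity.
Warnaar and Zudilin~\cite[Conjecture~1]{WZ} conjectured that they do for
ratios of $q$-factorials. Namely, if positive integers $a_i,b_j$ satisfy
Landau's criterion
\begin{equation}\label{eq:landau}
 \sum_i\lfloor a_ix\rfloor\ge\sum_j\lfloor b_jx\rfloor
 \qquad\text{for all real }x\ge0,
\end{equation}
then the polynomial $\prod_i[a_i]!\big/\prod_j[b_j]!$ should have
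nonnegative coefficients. We show that this fails; we know of no earlier
counterexample. Let $\mu$ denote the M\"obius function.

\begin{theorem}\label{thm:WZ}
Let $L$ be the product of the first $r$ primes and let $N\ge2$. The ratio
\begin{equation}\label{eq:DLN}
 D_{L,N}(q)=\prod_{k\mid L}
 \left(\frac{[NL/k]!}{[(N-1)L/k]!}\right)^{\mu(k)}
\end{equation}
satisfies \eqref{eq:landau}. If $r$ is sufficiently large, then
$D_{L,N}(q)$ has a negative coefficient for all sufficiently large $N$.
\end{theorem}

Section~\ref{sec:criterion} reduces Theorem~\ref{thm:main} to the
codimension bound. Sections~\ref{sec:first} and \ref{sec:ladder} prove
that bound and complete the proofs of Theorems~\ref{thm:hoggatt} and
\ref{thm:main}. Section~\ref{sec:special} treats special cases.
Section~\ref{sec:landau}, which can be read separately, proves
Theorem~\ref{thm:WZ}, and Section~\ref{sec:conclusion} lists what
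remains open.

\section{A semigroup criterion for minors}\label{sec:criterion}
Fix an admissible $\bc$ and integers $0\le n_1<\cdots<n_m$ and
$0\le k_1<\cdots<k_m$. The minor to be studied is
\[
 \Delta=\det[A_{\bc}(n_i,k_j)]_{i,j=1}^m.
\]
All varieties are complex, and the empty set has infinite codimension.

\begin{lemma}\label{lem:interval}
Each of the integers $0,1,\ldots,c_\ell$ occurs in $\bc$.
\end{lemma}
\begin{proof}
Take $p=c_\ell+1$ and $\Sigma=p\N$. For every $x\ge0$,
\[
 \#\{s:p\mid x+1+c_s\}=S(x+1)-S(x)\ge S(1)\ge1.
\]
Hence the numbers $c_s$, which lie in $[0,p-1]$, meet every residue class
modulo $p$.
\end{proof}

In particular $c_1=0$. Therefore
\begin{equation}\label{eq:newton}
 A_{\bc}(n,k)=\frac1{W_k}\prod_{s=1}^{\ell}\prod_{a=0}^{k-1}(1-q^{n+c_s-a})
\end{equation}
for all $n,k\ge0$, since both sides vanish when $k>n$.

\subsection{A determinantal complex}
Choose an integer $K\ge\max(n_m,k_m)$. We consider matrices $z$ with $m$
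rows and with columns indexed by the pairs $(a,s)$, where $0\le a\le K$
and $1\le s\le\ell$. We call $a$ the \emph{level} and $s$ the
\emph{block} of the column. Grade the polynomial ring $\C[z]$ by
\[
 \deg z_{i,(a,s)}=n_i+c_s-a.
\]
Let $B_j$ be the set of columns of level less than $k_j$, and put
\[
 X=\{z:\text{the columns in $B_j$ have rank at most $j-1$, for }1\le j\le m\}.
\]
The variety $X$ is stable under rescaling rows and columns.
For a finite complex $F$ of graded free modules, let $\chi(F)$ be the sum
of $(-1)^iq^{\deg f}$ over all $i$ and all elements $f$ of a homogeneous
basis of $F_i$.

\begin{lemma}\label{lem:complex}
Put $e=\ell\sum_jk_j-\binom m2$. There is a complex
$0\to F_e\to\cdots\to F_0\to0$ of finitely generated graded free
$\C[z]$-modules whose homology is supported on $X$, and such that
\begin{equation}\label{eq:chi}
 \chi(F)=\frac{\Delta\,\prod_jW_{k_j}}{\prod_{i<i'}(q^{n_i}-q^{n_{i'}})}.
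\end{equation}
\end{lemma}
\begin{proof}
Let $\Fl$ be the variety of complete flags
$(\C^m)^*=U_1\supset\cdots\supset U_m\supset U_{m+1}=0$, with line bundles
$\mathcal L_j=U_j/U_{j+1}$. Let $Z$ be the set of pairs consisting of a
flag and a matrix $z$ such that, for each $j$, the space $U_j$ annihilates
the columns in $B_j$. Then $Z$ is a subbundle of a trivial bundle on
$\Fl$, and it projects into $X$. Let $\xi$ be the bundle of linear forms
that vanish on the fibres of $Z$. The torus of row and column scalings
acts on these objects; write $x_iy_b$ for the character of $z_{i,b}$.
The bundle $\xi$ has an equivariant filtration with quotients
$\mathcal L_j\otimes y_b$, one for each $j$ and each $b\in B_j$.

Put $\mathcal L=\bigotimes_j\mathcal L_j^{-(m-j)}$. By
\cite[Theorems~5.1.2 and 5.4.1]{Weyman}, there is an equivariant complex
with terms
\[
 F_i=\bigoplus_{h\ge0}
 H^h\Bigl(\Fl,\ \textstyle\bigwedge^{i+h}\xi\otimes\mathcal L\Bigr)\otimes\C[z]
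 \qquad(i\in\mathbb Z),
\]
whose homology modules are the direct images, of all orders, of the
pullback of $\mathcal L$ to $Z$. They are supported on $X$.

Up to characters, the bundles $\bigwedge^p\xi\otimes\mathcal L$ are
filtered by the line bundles $\bigotimes_j\mathcal L_j^{p_j-(m-j)}$ with
$0\le p_j\le|B_j|$ and $\sum_jp_j=p$. By Bott's theorem
\cite[Section~4.1]{Weyman}, such a line bundle has no cohomology unless
the $p_j$ are distinct. If they are distinct, its cohomology is
concentrated in degree
\[
 h=\#\{j<j':p_j<p_{j'}\}.
\]
In either case its Euler characteristic is
$\det[x_i^{p_j}]\big/\prod_{i<i'}(x_i-x_{i'})$.

Suppose that the $p_j$ are distinct. Then $p\ge\binom m2\ge h$.
For fixed $j'$, the numbers $p_j$ with $j<j'$ and $p_j>p_{j'}$ are
distinct integers in $(p_{j'},|B_{j'}|]$. Summing over $j'$ gives
$\binom m2-h\le\sum_j|B_j|-p$. Thus $0\le p-h\le e$, and $F_i=0$ unless
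$0\le i\le e$. Adding the Euler characteristics of the line bundles, with
their signs and characters, gives the factorial Schur function
\[
 \det\Bigl[\prod_{b\in B_j}(1-x_iy_b)\Bigr]_{i,j=1}^m
 \Big/\prod_{i<i'}(x_i-x_{i'}).
\]
Now specialize $x_i=q^{n_i}$ and $y_{(a,s)}=q^{c_s-a}$, and use
\eqref{eq:newton}.
\end{proof}

\subsection{Reduction to a codimension bound}
For a semigroup $\Sigma$, let $M_\Sigma$ be the affine space of matrices
in which
\begin{itemize}
\item $z_{i,(n_i,1)}=1$ for every $i$;
\item $z_{i,(a,s)}$ is arbitrary if $a<n_i$ and $n_i+c_s-a\in\Sigma$;
\item all other entries are zero.
\end{itemize}
Put
\[
 \nu_\Sigma=\#\{(i,i'):i<i',\ n_{i'}-n_i\in\Sigma\}.
\]

\begin{proposition}[Semigroup criterion]\label{prop:criterion}
Suppose that every semigroup $\Sigma$ satisfies
\begin{equation}\label{eq:key}
 \codim(X\cap M_\Sigma,\,M_\Sigma)+\nu_\Sigma\ge\sum_{j=1}^mS(k_j).
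\end{equation}
Then $\Delta\in\N[q]$.
\end{proposition}
\begin{proof}
Put $D=\ell\sum_jk_j$ and write
$\prod_jW_{k_j}=\prod_{t=1}^D(1-q^{v_t})$ as in \eqref{eq:gamma}. Let
$R=\C[u_1,\ldots,u_D]$, with $\deg u_t=v_t>0$.
Let $\mathcal P$ be the vector space of all choices of homogeneous
elements of $R$ of the following kinds:
\[
 \phi_{i,(a,s)}\ \text{ of degree }n_i+c_s-a\quad(a<n_i),\qquad
 h_{ii'}\ \text{ of degree }n_{i'}-n_i\quad(i<i').
\]
Complete $\phi$ to a matrix by putting $\phi_{i,(n_i,1)}=1$ and setting
the remaining entries equal to zero. We first show that, for a general
point of $\mathcal P$, the conditions
\begin{equation}\label{eq:common}
 \phi(u)\in X,\qquad h_{ii'}(u)=0\quad(i<i')
\end{equation}
have no solution $u\ne0$.

Fix a nonempty set $I\subseteq\{1,\ldots,D\}$. Let $O_I$ be the set of
points of $\C^D$ with support $I$, and let $\Sigma$ be the semigroup
generated by $\{v_t:t\in I\}$. At a point $u\in O_I$, some monomial of
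degree $v$ is nonzero if and only if $v\in\Sigma$. Evaluation at $u$ is
therefore an affine surjection from $\mathcal P$ onto
$M_\Sigma\times\C^{\nu_\Sigma}$. By \eqref{eq:key}, the choices for which
$u$ solves \eqref{eq:common} have codimension at least
\[
 \sum_jS(k_j)=\#\{t:v_t\in\Sigma\}\ge|I|=\dim O_I.
\]
So the solutions of \eqref{eq:common} in $O_I\times\mathcal P$ form a set
of dimension at most $\dim\mathcal P$. Each nonempty fibre of this set
over $\mathcal P$ contains a curve, because \eqref{eq:common} is invariant
under $u_t\mapsto\lambda^{v_t}u_t$. Its image in $\mathcal P$ thus has
dimension less than $\dim\mathcal P$. There are finitely many sets $I$,
and the assertion follows.

Fix such a general point. The substitution $z\mapsto\phi$ is a graded
homomorphism $\C[z]\to R$. Let $G$ be the tensor product of
$F\otimes_{\C[z]}R$ with the Koszul complex of the $\binom m2$ elements
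$h_{ii'}$. It is a complex of graded free $R$-modules, concentrated in
homological degrees from $0$ to $e+\binom m2=D$. Near a point outside $X$,
the complex $F$ is bounded, free and exact, hence split exact. It follows
that one of the two factors of $G$ is split exact near each $u\ne0$.
The homology of $G$ consequently has finite length.

We use the acyclicity lemma of Peskine and Szpiro
\cite[Lemma~20.11]{Eisenbud}: over a local ring of depth $D$, a complex
$0\to G_D\to\cdots\to G_0$ of finite free modules whose homology has
finite length is exact in positive degrees. Localizing at the origin,
we obtain $H_i(G)=0$ for $i>0$. By \eqref{eq:chi}, the Hilbert series of
the finite-dimensional space $H_0(G)$ is
\[
 \frac{\chi(F)\prod_{i<i'}(1-q^{n_{i'}-n_i})}{\prod_jW_{k_j}}
 =q^{-\sum_i(m-i)n_i}\,\Delta.
\]
Thus $\Delta$ is a Laurent polynomial with coefficients in $\N$. It has
no pole at $q=0$ by \eqref{eq:gamma}, so $\Delta\in\N[q]$.
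\end{proof}

In the next two sections $\Sigma$ is fixed and we prove \eqref{eq:key}.
Write $M_\Sigma=M^1\times M'$, where $M^1$ contains the first block and
$M'$ the other blocks. The space $M'$ is linear.

\section{A recurrence argument for the first block}\label{sec:first}
A matrix in $M^1$ has entries $z_{i,a}$ with $0\le a\le K$. Here
$z_{i,n_i}=1$, and $z_{i,a}=0$ unless $n_i-a\in\Sigma$. In particular its
rows are linearly independent.

\begin{proposition}\label{prop:first}
Let $0\le\kappa_1<\cdots<\kappa_m\le K$. Let $X^1(\kappa)\subseteq M^1$ be
the set of matrices whose columns of level less than $\kappa_j$ have rank
at most $j-1$, for every $j$. Then
\[
 \codim(X^1(\kappa),\,M^1)+\nu_\Sigma\ge\sum_{j=1}^m\sigma(\kappa_j).
\]
\end{proposition}
\begin{proof}
Put $T=\sum_j\sigma(\kappa_j)$. Introduce $T$ variables $g_{j,u}$, indexed
by $1\le j\le m$ and $u\in\Sigma\cap[1,\kappa_j]$, with
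$\deg g_{j,u}=u$. For a sequence $(v_a)_{a\ge0}$ vanishing for $a>K$,
consider the equations
\begin{equation}\label{eq:rec}
 v_a\prod_{i=1}^m(a-n_i)=\sum_{j,u}g_{j,u}\,(a+u)^{m-j}\,v_{a+u}
 \qquad(a\ge0).
\end{equation}
For each $i$ define a sequence $(z_{i,a})_{a\ge0}$ by descending induction
on $a$. Put $z_{i,a}=0$ for $a>n_i$ and $z_{i,n_i}=1$. If $a<n_i$ is not
one of $n_1,\ldots,n_m$, define $z_{i,a}$ by \eqref{eq:rec}. If
$a=n_{i'}$ with $i'<i$, put $z_{i,a}=0$ and let $h_{i'i}$ be the
right-hand side of \eqref{eq:rec}.

By induction, $z_{i,a}$ and $h_{i'i}$ are homogeneous polynomials in the
$g_{j,u}$, of degrees $n_i-a$ and $n_i-n_{i'}$ respectively. Each of them
vanishes identically unless its degree lies in $\Sigma$. We have therefore
defined a morphism
\[
 \Phi=(z,h):\C^T\longrightarrow M^1\times\C^{\nu_\Sigma}.
\]

We claim that $\Phi(g)\notin X^1(\kappa)\times\{0\}$ when $g\ne0$.
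Suppose otherwise. Since $h=0$, every row of $z$ satisfies all the
equations \eqref{eq:rec}. Let $\delta$ be the largest $u$ for which some
$g_{j,u}$ is nonzero, and let $j_0$ be the least index with
$\kappa_{j_0}\ge\delta$. Then
\[
 Q(x)=\sum_{j\ge j_0}g_{j,\delta}\,x^{m-j}
\]
is a nonzero polynomial of degree at most $m-j_0$.
The columns of level less than $\delta$ have rank at most $j_0-1$. Hence
the linear combinations of the rows that vanish at $0,\ldots,\delta-1$
form a space $V$ of dimension at least $m-j_0+1$.
For $0\ne v\in V$, let $o\ge\delta$ be the least index with $v_o\ne0$.
At $a=o-\delta$, equation \eqref{eq:rec} reduces to $0=Q(o)v_o$.
The index $o$ takes $\dim V$ different values as $v$ varies, so $Q$ has at
least $m-j_0+1$ roots. This contradiction proves the claim.

Let $Y$ be an irreducible component of $X^1(\kappa)$. It is stable under
$z_{i,a}\mapsto\lambda^{n_i-a}z_{i,a}$. Letting $\lambda\to0$ shows that
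$Y\times\{0\}$ contains $\Phi(0)$. By the claim,
$\Phi^{-1}(Y\times\{0\})=\{0\}$. The affine dimension theorem, applied to
the graph of $\Phi$, gives $0\ge T-\codim Y-\nu_\Sigma$.
\end{proof}

Equation \eqref{eq:rec} is the Frobenius recursion of a linear
differential equation with exponents $n_i$, and $h=0$ expresses the
absence of logarithmic terms. The argument is akin to the finiteness of
the Wronski map \cite{EH}.

The proposition does not involve $\bc$. For
$\kappa=(0,1,\ldots,m-1)$ the rank conditions hold automatically, and we
obtain the following extremal property of intervals.

\begin{corollary}\label{cor:pairs}
Let $\Sigma$ be a semigroup. Among all $m$-element subsets of $\N$, the
set $\{0,1,\ldots,m-1\}$ has the fewest pairs whose difference lies in
$\Sigma$.
\end{corollary}

\section{Ladder varieties and total positivity}\label{sec:ladder}
In this section $\kappa_1<\cdots<\kappa_m$ are integers with
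$k_j\le\kappa_j\le K$. For $x\ge1$ put
\[
 r(x)=\#\{j:k_j<x\le\kappa_j\}=\#\{j:k_j<x\}-\#\{j:\kappa_j<x\}.
\]

\subsection{A hook estimate}
Consider matrices $y$ with $m$ rows and with columns $(a,s)$, where
$0\le a\le K$ and $2\le s\le\ell$. Order the columns lexicographically.
The \emph{ladder} consists of the cells $(j,(a,s))$ with $a<\kappa_j$.
A cell of the ladder is \emph{live} if $\kappa_j-a+c_s\in\Sigma$.
Let $M''$ be the space of matrices supported on the live cells. Then
\begin{equation}\label{eq:live}
 \dim M''=\sum_j\bigl(S(\kappa_j)-\sigma(\kappa_j)\bigr).
\end{equation}
Let $\mathcal R$ be the variety of all matrices $y$ such that, for every
$x\ge1$, the submatrix on the rows with $\kappa_j\ge x$ and the columns of
level less than $x$ has rank at most $r(x)$.

\begin{lemma}[Hook estimate]\label{lem:hook}
We have
$\dim(\mathcal R\cap M'')\le\sum_j\bigl(S(\kappa_j)-S(k_j)\bigr)$.
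\end{lemma}
\begin{proof}
The \emph{corner} of a cell $(j,b)$ is the submatrix on the rows $j'\ge j$
and the columns $b'\le b$. The corner of a ladder cell lies in the ladder.
By Gaussian elimination, every matrix has a set of \emph{pivots}, at most
one in each row and column, such that the rank of each corner is the
number of pivots that it contains. We keep only the pivots in the ladder.
It suffices to bound the dimension of the constructible set of matrices
in $\mathcal R\cap M''$ with a given set of such pivots.

The \emph{hook} of a pivot $(j_0,b_0)$ consists of the ladder cells
$(j_0,b)$ with $b\ge b_0$ and the ladder cells $(j,b_0)$ with $j<j_0$.
Suppose that a ladder cell $(j,b)$ lies in no hook. Deleting row $j$ and
column $b$ from its corner then removes no pivot and preserves the rank.
Choose a maximal nonsingular submatrix of what remains and border it with
this row and this column. The resulting determinant vanishes, so
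$y_{j,b}$ is determined by the other entries of its corner. By induction,
a matrix with the given pivots is determined by its entries in the hooks.
The dimension in question is therefore at most the number of live cells
in the hooks.

Consider a pivot in row $j_0$ and column $(\alpha,s_0)$. Put
$\beta=\kappa_{j_0}$, $l=\beta-\alpha\ge1$ and $c=c_{s_0}$, and let
\[
 w=\#\{u\in\Sigma:l<u<l+c\}.
\]
Row $j_0$ has exactly $S(l)-\sigma(l)$ live cells of level at least
$\alpha$. Those in the columns $(\alpha,s)$ with $2\le s<s_0$ are not in
the hook. By Lemma~\ref{lem:interval}, the shifts $c_s$ of these columns
include $1,\ldots,c-1$, so at least $w$ of the omitted cells are live.
A live cell $(j,(\alpha,s_0))$ with $j<j_0$ determines an element
$\kappa_j-\alpha+c$ of $\Sigma\cap[1,l+c-1]$. These elements are distinct,
so there are at most $\sigma(l)+w$ such cells. The number of live cells in
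the hook is thus at most
\[
 \bigl(S(l)-\sigma(l)-w\bigr)+\bigl(\sigma(l)+w\bigr)
 =S(\beta-\alpha)\le S(\beta)-S(\alpha),
\]
where the last step is \eqref{eq:admissible}.

By the definition of $\mathcal R$, at most $r(x)$ pivots satisfy
$\alpha<x\le\beta$. Since $S$ is nondecreasing,
\[
 \sum_{\text{pivots}}\bigl(S(\beta)-S(\alpha)\bigr)
 \le\sum_{x\ge1}r(x)\bigl(S(x)-S(x-1)\bigr)
 =\sum_j\bigl(S(\kappa_j)-S(k_j)\bigr).\qedhere
\]
\end{proof}

\subsection{The fibres over the first block}
A matrix $z^1\in M^1$ has rank $m$. Its \emph{jumps} are the $m$ levels
$a$ at which the column is not in the span of the columns of lower level.

\begin{lemma}\label{lem:fibre}
Let $z^1\in M^1$ have jumps $\kappa_1<\cdots<\kappa_m$, with
$\kappa_j\ge k_j$, and put $Y=\{y\in M':(z^1,y)\in X\}$. Then
\[
 \codim(Y,M')\ge\sum_jS(k_j)-\sum_j\sigma(\kappa_j).
\]
\end{lemma}
\begin{proof}
Let $C$ be the invertible matrix formed by the columns
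$\kappa_1,\ldots,\kappa_m$ of $z^1$. Its rows can be ordered so that all
diagonal entries and all leading principal minors are nonzero. Indeed,
some term in the expansion of $\det C$ along the last column is nonzero;
put the corresponding row last and continue by induction.
Reorder the rows of all our matrices in this way, and let
$\tilde n_1,\ldots,\tilde n_m$ be the resulting rearrangement of the $n_i$.
Since $C_{jj}\ne0$, we have
\[
 \tilde n_j-\kappa_j\in\Sigma\qquad(1\le j\le m).
\]
If $(j,(a,s))$ is live, then $a<\tilde n_j$ and
\[
 \tilde n_j+c_s-a=(\tilde n_j-\kappa_j)+(\kappa_j-a+c_s)\in\Sigma.
\]
Hence $M''\subseteq M'$.

Write $C=\Lambda U$, with $\Lambda$ lower unitriangular and $U$ upper
triangular. The columns of $z^1$ of level less than $x$ span the same
space as the columns $j$ of $\Lambda$ with $\kappa_j<x$. Also, a matrix
lies in $X$ if and only if, for every $x$, its columns of level less than
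$x$ have rank at most $\#\{j:k_j<x\}$. Multiplying by $\Lambda^{-1}$, we
find
\[
 Y=\{y\in M':\Lambda^{-1}y\in\mathcal R\}.
\]

Put $D_t=\diag(t,t^2,\ldots,t^m)$. The unitriangular matrix
$\Lambda_t=D_t\Lambda D_t^{-1}$ is polynomial in $t$, and $\Lambda_0$ is
the identity. The sets
$Y_t=\{y\in M':\Lambda_t^{-1}y\in\mathcal R\}$ form a closed family of
cones. For $t\ne0$ we have $Y_t=D_tY$, because $M'$ and $\mathcal R$ are
stable under rescaling rows. By upper semicontinuity of fibre dimension,
$\dim Y\le\dim Y_0$, where $Y_0=\mathcal R\cap M'$.
Every component of the cone $Y_0$ meets the linear subspace $M''$, at the
origin. Therefore
\[
 \codim(Y,M')\ge\codim(Y_0,M')\ge\dim M''-\dim(\mathcal R\cap M'').
\]
Now apply \eqref{eq:live} and Lemma~\ref{lem:hook}.
\end{proof}

\subsection{Completion of the total positivity theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide $X\cap M_\Sigma$ into finitely many pieces according to the jumps
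$\kappa$ of the first block. On a nonempty piece, the rank conditions
force $\kappa_j\ge k_j$ for all $j$. Its projection to $M^1$ lies in
$X^1(\kappa)$. By Proposition~\ref{prop:first} and Lemma~\ref{lem:fibre},
the piece has codimension at least
\[
 \Bigl(\sum_j\sigma(\kappa_j)-\nu_\Sigma\Bigr)
 +\Bigl(\sum_jS(k_j)-\sum_j\sigma(\kappa_j)\Bigr)
 =\sum_jS(k_j)-\nu_\Sigma.
\]
This is \eqref{eq:key}. Proposition~\ref{prop:criterion} gives
$\Delta\in\N[q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hoggatt}]
Merging two shift vectors multiplies the triangles entrywise and adds the
functions $S$. By Theorem~\ref{thm:main}, it is therefore enough to prove
that $(0,1,\ldots,d-1)$ is admissible.

Let $\varepsilon$ be the indicator function of a semigroup $\Sigma$, and
let $x,y\ge1$. Apply Corollary~\ref{cor:pairs} to the set
\[
 \{0,\ldots,x-1\}\cup\{x+d,\ldots,x+d+y-1\}.
\]
The pairs inside either run contribute just as they do in
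$\{0,\ldots,x+y-1\}$. Comparing the other pairs and telescoping, we get
\begin{align*}
 0&\le\sum_{i=1}^x\sum_{j=1}^y
   \bigl(\varepsilon(i+j+d-1)-\varepsilon(i+j-1)\bigr)\\
  &=\sum_{c=0}^{d-1}\sum_{i=1}^x
   \bigl(\varepsilon(i+y+c)-\varepsilon(i+c)\bigr)
  =S(x+y)-S(y)-S(x).\qedhere
\end{align*}
\end{proof}

\section{Special cases and remarks}\label{sec:special}

\subsection*{The Narayana triangles}
For an integer $\theta\ge0$, the kernel of \cite{Zeng2} is
\[
 q^{k(k-1)}\qb nk
 \frac{(q^{\theta+1};q)_n}{(q^{\theta+1};q)_k(q^{\theta+1};q)_{n-k}}
 =q^{k(k-1)}A_{(0,\theta)}(n,k).
\]
The factor $q^{k(k-1)}$ multiplies each minor by a power of $q$. Since
\[
 A_{(0,0)}(n,k)=\qb nk^2,\qquad
 A_{(0,1)}(n,k)=\frac1{[k+1]}\qb nk\qb{n+1}k,
\]
Theorem~\ref{thm:hoggatt} covers $\theta=0$ and $\theta=1$. These are the
only integer values for which all entries are polynomials, because
$A_{(0,\theta)}(2,1)=[2][\theta+2]/[\theta+1]$.

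For example, the minor on rows $1,2,3$ and columns $0,1,2$ equals
\[
 2q^2+6q^3+6q^4+4q^5+q^6\quad\text{for }A_{(0,0)},\qquad
 2q^3+2q^4+2q^5+q^6\quad\text{for }A_{(0,1)}.
\]
Setting $q=1$ in Theorem~\ref{thm:hoggatt} recovers the triangle theorems
of Wang and Yang without any use of P\'olya-frequency sequences.

\subsection*{Entrywise powers}
Taking $d_1=\cdots=d_r=1$ gives
\[
 \det\left[\qb{n_i}{k_j}^r\right]_{i,j=1}^m\in\N[q]\qquad(r\ge1).
\]
Up to powers of $q$, the Gaussian coefficient is an elementary symmetric
polynomial evaluated at $1,q,\ldots,q^{n-1}$. This statement is thus a
flagged and principally specialized relative of Sokal's conjecture on
entrywise products of Jacobi--Trudi matrices, for which see \cite{AKOS}.
It does not imply that conjecture.

\begin{remark}\label{rem:CI}
A polynomial ring with variables of positive degrees $v_1,\ldots,v_D$ has
a homogeneous system of parameters of degrees $u_1,\ldots,u_D$ if and only
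if each semigroup contains at least as many of the $u_t$ as of the $v_t$;
compare \cite{BS}. Necessity follows by restricting to the variables with
degree in the semigroup. Sufficiency is the incidence argument in the
proof of Proposition~\ref{prop:criterion}. Applied to the quotient
$W_{x+y}/(W_xW_y)$, this gives the interpretation of
\eqref{eq:admissible} stated in the introduction.
\end{remark}

\section{Landau's criterion and negative coefficients}\label{sec:landau}
The ratios \eqref{eq:DLN} are built from M\"obius weights, in the manner
of Chebyshev-type estimates for primes; compare Diamond and
Erd\H{o}s~\cite{DE}. Let $\varphi$ be Euler's totient function.

\begin{lemma}\label{lem:nonconvex}
The function
\[
 \Psi(x)=\sum_{n\ge1}\frac{\varphi(n)}n\log\Bigl(1+\frac{x^2}{n^2}\Bigr)
\]
is not convex on $(0,\infty)$.
\end{lemma}
\begin{proof}
We have $\Psi''=2V$, where
\[
 V(x)=\sum_{n\ge1}\frac{\varphi(n)}n\,\frac{n^2-x^2}{(n^2+x^2)^2}
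\]
is bounded and continuous. For $0<\operatorname{Re}s<2$, integration by
parts gives
\[
 \int_0^\infty\frac{1-x^2}{(1+x^2)^2}\,x^{s-1}\,dx
 =(1-s)\int_0^\infty\frac{x^{s-1}}{1+x^2}\,dx
 =\frac{\pi(1-s)}{2\sin(\pi s/2)}.
\]
For $0<\operatorname{Re}s<1$ we may integrate $V$ termwise, by absolute
convergence, and obtain
\begin{equation}\label{eq:mellin}
 \int_0^\infty V(x)\,x^{s-1}\,dx
 =\frac{\pi(1-s)}{2\sin(\pi s/2)}\cdot\frac{\zeta(2-s)}{\zeta(3-s)}.
\end{equation}
The right-hand side is holomorphic at every real $s\in(0,3]$. At $s=1$ the
pole of $\zeta(2-s)$ is cancelled by $1-s$. At $s=2$ the zero of the sine
is cancelled by the pole of $\zeta(3-s)$. Finally, $\zeta$ has no zeros on
$[0,\infty)$.

Suppose that $V\ge0$. The integral over $(0,1)$ is holomorphic for
$\operatorname{Re}s>0$. By Landau's theorem \cite[Lemma~15.1]{MV}, the
Mellin integral over $[1,\infty)$ of a nonnegative function is singular at
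its real abscissa of convergence, if that abscissa is finite. Hence the
integral in \eqref{eq:mellin} converges for $0<\operatorname{Re}s<3$, and
the right-hand side is holomorphic in this strip.
Now let $\rho$ be a zero of $\zeta$ with $0<\operatorname{Re}\rho<1$.
Since $\zeta$ has no zeros with real part in $(-1,0)$, we have
$\zeta(\rho-1)\ne0$. So the right-hand side of \eqref{eq:mellin} has a
pole at $s=3-\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WZ}]
For real $y\ge0$, the sum $\sum_{k\mid L}\mu(k)\lfloor y/k\rfloor$ counts
the integers in $[1,y]$ that are coprime to $L$. It is nondecreasing in
$y$. Therefore
\[
 f(x)=\sum_{k\mid L}\mu(k)
 \left(\Bigl\lfloor\frac{NLx}k\Bigr\rfloor
 -\Bigl\lfloor\frac{(N-1)Lx}k\Bigr\rfloor\right)\ge0\qquad(x\ge0),
\]
which is \eqref{eq:landau}. In particular $D_{L,N}$ is a polynomial: for
$p\ge2$ the $p$th cyclotomic polynomial occurs in it with exponent
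$f(1/p)$.

For $x>0$ put
\[
 \Psi_{L,N}(x)=\frac1L\log\frac{D_{L,N}(e^{2\pi x/(NL)})}{D_{L,N}(1)}.
\]
If $D_{L,N}$ has nonnegative coefficients, then $\Psi_{L,N}$ is convex, by
H\"older's inequality. The quotient of factorials indexed by $k$ in
\eqref{eq:DLN} is the product of $L/k$ factors $[j]$, with
$(N-1)L/k<j\le NL/k$. Fix $L$, put $q=e^{2\pi x/(NL)}$, and let
$N\to\infty$. For each of these factors,
\[
 \frac{[j]}j\longrightarrow e^{\pi x/k}\,\frac{\sinh(\pi x/k)}{\pi x/k}
 =e^{\pi x/k}\prod_{i\ge1}\Bigl(1+\frac{x^2}{i^2k^2}\Bigr).
\]
Thus $\Psi_{L,N}$ converges pointwise to the sum of a linear function and
\[
 \Psi_L(x)=\sum_{n\ge1}\Bigl(\sum_{k\mid\gcd(n,L)}\frac{\mu(k)}k\Bigr)
 \log\Bigl(1+\frac{x^2}{n^2}\Bigr).
\]
The inner sum lies in $[0,1]$ and tends to $\varphi(n)/n$ as $r\to\infty$.
By dominated convergence, $\Psi_L\to\Psi$ pointwise.

By Lemma~\ref{lem:nonconvex} there are $x_1,x_2>0$ with
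\[
 2\Psi\Bigl(\frac{x_1+x_2}2\Bigr)>\Psi(x_1)+\Psi(x_2).
\]
The same strict inequality holds for $\Psi_L$ when $r$ is large, and then
for $\Psi_{L,N}$ when $N$ is large. For these $L$ and $N$, the polynomial
$D_{L,N}$ has a negative coefficient.
\end{proof}

\begin{remark}
The conjecture also fails under the extra hypothesis
$\sum_ia_i=\sum_jb_j$. For $D_{L,N}$ the difference of these sums is
$\varphi(L)$. Append $\varphi(L)$ factors $[1]!=1$ to the denominator.
This replaces $f(x)$ by $f(x)-\varphi(L)\lfloor x\rfloor$, which has period
one and agrees with $f$ on $[0,1)$. Hence \eqref{eq:landau} still holds.
\end{remark}

\section{Concluding remarks and further directions}\label{sec:conclusion}
Theorem~\ref{thm:hoggatt} lifts the total positivity of the Narayana
triangles from numbers to polynomials in $q$. Its proof identifies each
minor, up to a power of $q$, with the Hilbert series of $H_0(G)$. This
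module depends on general choices, and the proof gives no basis for it.
A combinatorial interpretation of the coefficients would be of interest
even for $\qb nk^2$.

Two related families are not covered. The first consists of the squares
$[A_{\bc}(i+j,j)]_{i,j\ge0}$, which are strictly totally positive in the
Narayana cases for fixed $0<q\le1$ \cite{WY,Zeng1,Zeng2}. The inclusion
$M''\subseteq M'$ in Lemma~\ref{lem:fibre} uses the triangular shape.
The second consists of the super $q$-Narayana triangles
$\qb{2\theta}{\theta}A_{(0,\theta)}(n,k)$ with $\theta\ge2$, discussed in
\cite{Zeng2}. Their shifts do not form an interval, so the hook estimate
does not apply. We do not know whether these two families are
coefficientwise totally positive.

The proof of Theorem~\ref{thm:WZ} gives no explicit values of $L$ and $N$,
and its examples involve many factorials. It does not decide the
positivity of Chebyshev's ratio
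$[30n]!\,[n]!/([15n]!\,[10n]!\,[6n]!)$, or of the other sporadic ratios
considered in \cite{WZ}. By Remark~\ref{rem:CI}, Chebyshev's ratio has
nonnegative coefficients if
\[
 \sigma(30n)+\sigma(n)\ge\sigma(15n)+\sigma(10n)+\sigma(6n)
\]
for every semigroup. We leave this inequality as a question.

\begin{thebibliography}{99}

\bibitem{AKOS}
R.~Angarone, J.~S.~Kim, J.~Oh and D.~Soskin,
\emph{Hadamard products of dual Jacobi--Trudi matrices}, preprint, 2025.

\bibitem{BS}
S.~C.~Billey and J.~P.~Swanson,
\emph{Cyclotomic generating functions},
Electron. J. Combin. \textbf{31} (2024), no.~4.

\bibitem{Brenti}
F.~Brenti, \emph{Combinatorics and total positivity},
J. Combin. Theory Ser. A \textbf{71} (1995), 175--218.

\bibitem{ChernShi}
S.~Chern and W.~Shi,
\emph{Strong $q$-log-convexity of the $d$-Hoggatt polynomials},
arXiv:2609.33732.

\bibitem{DE}
H.~G.~Diamond and P.~Erd\H{o}s,
\emph{On sharp elementary prime number estimates},
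Enseign. Math. \textbf{26} (1980), 313--321.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic
Geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem{EH}
D.~Eisenbud and J.~Harris,
\emph{Divisors on general curves and cuspidal rational curves},
Invent. Math. \textbf{74} (1983), 371--418.

\bibitem{GV}
I.~Gessel and G.~Viennot,
\emph{Binomial determinants, paths, and hook length formulae},
Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{Haiman}
M.~Haiman, \emph{Conjectures on the quotient ring by diagonal invariants},
J. Algebraic Combin. \textbf{3} (1994), 17--76.

\bibitem{LiuMao}
Y.~Liu and J.~Mao,
\emph{Pfaffian--Toeplitz identities, Schur positivity, and the
$q$-log-convexity of Baxter polynomials}, arXiv:2608.22258.

\bibitem{MV}
H.~L.~Montgomery and R.~C.~Vaughan,
\emph{Multiplicative Number Theory I: Classical Theory},
Cambridge Univ. Press, 2007.

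\bibitem{Stanley}
R.~P.~Stanley, \emph{Hilbert functions of graded algebras},
Adv. Math. \textbf{28} (1978), 57--83.

\bibitem{WY}
Y.~Wang and A.~L.~B.~Yang, \emph{Total positivity of Narayana matrices},
Discrete Math. \textbf{341} (2018), 1264--1269.

\bibitem{WZ}
S.~O.~Warnaar and W.~Zudilin, \emph{A $q$-rious positivity},
Aequationes Math. \textbf{81} (2011), 177--183.

\bibitem{Weyman}
J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies},
Cambridge Tracts in Math. 149, Cambridge Univ. Press, 2003.

\bibitem{Zeng1}
J.~Zeng, \emph{Continuous Narayana interpolations: Hankel total positivity
and log-convexity preservation}, arXiv:2610.19548.

\bibitem{Zeng2}
J.~Zeng, \emph{Two $q$-deformations of Narayana polynomials: Rogers
moments, Hankel positivity, and $q$-Narayana kernels}, arXiv:2610.28691,
revised version of 13 November 2026.

\end{thebibliography}
\end{document}
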